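\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb,fullpage}
\usepackage{amsmath,esint}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Wsp}{\mathbb W^{s(\cdot,\cdot),p(\cdot,\cdot)}(\Omega)}
\newcommand{\Tsp}{L^\infty(\Omega;L^{p(\cdot,\cdot)-1}_{s(\cdot,\cdot)p(\cdot,\cdot)}(\R^n))}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of H\"older regularity]
{A short proof of local H\"older regularity for nonlocal equations with variable powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of Ok's theorems that weak solutions to nonlocal equations with variable order and exponent are locally bounded and locally H\"older continuous. Both follow from one growth lemma, obtained from a single family of bounded test functions without any embedding theorem or logarithmic estimate.
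\end{abstract}

\maketitle

\section{\bf Introduction}

This paper concerns the interior regularity of weak solutions to
\begin{equation}\label{mainPDE}
\mathrm{P.V.}\int_{\R^n}|u(x)-u(y)|^{p(x,y)-2}(u(x)-u(y))K(x,y)\,dy=0\quad\text{in }\ \Omega .
\end{equation}
Here $\Omega$ is a bounded open subset of $\R^n$, and $K$ is a symmetric measurable kernel comparable to $|x-y|^{-n-s(x,y)p(x,y)}$. Ok \cite{Ok} showed that weak solutions are locally bounded if $p$ is continuous on the diagonal, and locally H\"older continuous if $s$ and $p$ are log-H\"older continuous there. Our purpose is to prove both theorems, under the same hypotheses, by a shorter and more elementary argument.

For constant powers, H\"older estimates were obtained by Kassmann \cite{Kas} and by Caffarelli, Chan and Vasseur \cite{CCV} when $p=2$. Di Castro, Kuusi and Palatucci \cite{DKP} treated all $p>1$ by combining a Caccioppoli estimate with a logarithmic estimate. The latter can be avoided by keeping the so-called good term of \cite{CCV} in the Caccioppoli estimate; see Cozzi \cite{Coz} and, for parabolic equations, Liao \cite{Liao}. Another proof, modeled on the work of Tilli \cite{Til}, is due to Adimurthi, Prasad and Tewary \cite{APT}. All these arguments rely on fractional Sobolev inequalities.

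For variable powers, the proof in \cite{Ok} follows the scheme of \cite{DKP}. It uses a Caccioppoli estimate, justified by approximation, a logarithmic estimate, a comparison between energies with different powers, the Sobolev and Morrey embeddings, and two separate De Giorgi iterations. Chaker and Kim \cite{CK} follow the scheme of \cite{Coz}. Their order is constant, and their H\"older estimate requires an additional condition on $p$ away from the diagonal.

We replace all these ingredients by Lemma~\ref{lemgrowth}. After rescaling the solution to a function $v$ on the unit ball, we test the equation with
\begin{equation}\label{introtest}
w_t(x)=\big(t-|x|-\max\{v(x),1\}^{-\epsilon}\big)_+,\qquad 0<t\le1,
\end{equation}
where $\epsilon>0$ is small and fixed. This function is positive exactly at those points of $B_t$ where $v$ lies above the barrier $(t-|x|)^{-1/\epsilon}$. It is bounded, compactly supported and Lipschitz in $(x,v)$, so it is admissible even if $v$ is unbounded, and no cut-off function is needed. The equation then balances the pairs $(x,y)$ on which $v$ and $w_t$ vary in the same direction against those on which they vary in opposite directions. The second contribution is bounded above by the slope of the barrier and a tail. The first is bounded below by Chebyshev's inequality. Both bounds are pointwise in $x$. For this reason the variable exponent costs only a factor $v^{O(\epsilon)}$, and energies with different powers never have to be compared.

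Several of the ideas involved are known. Testing with a truncation along a barrier, and using the good term to shrink a level set, both come from \cite{CCV}. Our lower bound is related to the inequality $\int_{\R^n\setminus E}|x-y|^{-n-\sigma}\,dy\ge c|E|^{-\sigma/n}$ used by Savin and Valdinoci \cite{SV}, and to Brezis's proof of the fractional Sobolev inequality, in which a radius is chosen according to the value of the function; see \cite[Chapter 15]{Pon}. Lemma~\ref{lemiter} is Stampacchia's \cite{Sta}, and the final induction over scales is of the type found in \cite{Sil,DKP,Ok}. What appears to be new is the use of \eqref{introtest}, together with the weighted measure $v^q\,dx$ of its positivity sets, to obtain both theorems from one computation.

\subsection{Main results}
Throughout, $s,p,K:\R^n\times\R^n\to\R$ are measurable and symmetric in $(x,y)$. Writing $s^-,p^-$ for the infima and $s^+,p^+$ for the suprema of $s,p$, we assume that
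\begin{equation}\label{powers}
0<s^-\le s^+<1,\qquad 1<p^-\le p^+<\infty,
\end{equation}
and that, with a constant $\Lambda\ge1$,
\begin{equation}\label{kernel}
\Lambda^{-1}\le K(x,y)\,|x-y|^{n+s(x,y)p(x,y)}\le\Lambda\quad\text{a.e. in }\ \R^n\times\R^n.
\end{equation}
The energy space $\Wsp$ and the tail space $\Tsp$ are those of \cite{Ok}, and are recalled in Section~\ref{sec2}. Let $\mathcal C_\Omega:=(\Omega\times\R^n)\cup(\R^n\times\Omega)$. A \emph{weak solution} to \eqref{mainPDE} is a function $u\in\Wsp$ such that
\begin{equation}\label{weakform}
\iint_{\mathcal C_\Omega}|u(x)-u(y)|^{p(x,y)-2}(u(x)-u(y))(\phi(x)-\phi(y))K(x,y)\,dy\,dx=0
\end{equation}
whenever $\phi\in\Wsp$ vanishes a.e.\ outside $\Omega$. For $f\in\{s,p\}$ and $0<r<1/2$, we measure the oscillation of $f$ near the diagonal by
\[
\omega_f(r):=\sup_{B_r\subset\Omega}\ \sup_{x_1,x_2,y_1,y_2\in B_r}|f(x_1,y_1)-f(x_2,y_2)|.
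\]

\begin{theorem}[Ok \cite{Ok}]\label{thmbounded}
Assume \eqref{powers}, \eqref{kernel} and $\lim_{r\to0}\omega_p(r)=0$. Then every weak solution $u\in\Wsp\cap\Tsp$ to \eqref{mainPDE} belongs to $L^\infty_{\mathrm{loc}}(\Omega)$.
\end{theorem}

\begin{theorem}[Ok \cite{Ok}]\label{mainthm}
Assume \eqref{powers}, \eqref{kernel} and, for some $c_{LH}>0$,
\begin{equation}\label{logholder}
(\omega_p(r)+\omega_s(r))\ln(1/r)\le c_{LH}\quad\text{for all }\ 0<r<1/2 .
\end{equation}
Then there is $\alpha=\alpha(n,s^\pm,p^\pm,\Lambda,c_{LH})\in(0,1)$ such that every weak solution $u\in\Wsp\cap\Tsp$ to \eqref{mainPDE} belongs to $C^{0,\alpha}_{\mathrm{loc}}(\Omega)$.
\end{theorem}

\begin{remark}
In the arXiv version of \cite{Ok}, the inner supremum in $\omega_s$ is printed over $\R^n$, although the surrounding text refers to the oscillation near the diagonal. Our definition gives the weaker hypothesis, so both readings are covered.
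\end{remark}

\begin{remark}
The method is purely nonlocal. Its constants are not uniform as $s^+\to1$, and it does not give a proof for the $p(x)$-Laplace equation.
\end{remark}

Section~\ref{sec2} fixes notation and records two elementary facts. The growth lemma is proved in Section~\ref{sec3}. From it we deduce Theorem~\ref{thmbounded} in Section~\ref{sec4} and Theorem~\ref{mainthm} in Section~\ref{sec5}.

\section{\bf Preliminaries}\label{sec2}

\subsection{Notation and function spaces}
We write $a_\pm:=\max\{\pm a,0\}$, and we often abbreviate $s(x,y)$ and $p(x,y)$ to $s$ and $p$. The infimum and supremum of $p$ on $E\times E$ are denoted by $p^-_E$ and $p^+_E$. The letter $c$ stands for a positive constant, possibly different at each occurrence, that depends only on $n,s^\pm,p^\pm,\Lambda$, and in Section~\ref{sec5} also on $c_{LH}$.

A measurable function $u:\R^n\to\R$ belongs to $\Wsp$ if
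\[
u|_\Omega\in L^{p^-_\Omega}(\Omega)\quad\text{and}\quad
\iint_{\mathcal C_\Omega}\frac{|u(x)-u(y)|^{p}}{|x-y|^{n+sp}}\,dy\,dx<\infty,
\]
and it belongs to $\Tsp$ if
\[
[u]:=\operatorname*{ess\,sup}_{x\in\Omega}\int_{\R^n}\frac{|u(y)|^{p-1}}{(1+|y|)^{n+sp}}\,dy<\infty .
\]

\subsection{Inequalities}
Let $x_0\in\Omega$, $0<r\le1$ and $M\ge0$. Since $1+|y|\le(1+|x_0|)(r+|y-x_0|)/r$, every $u$ in the tail space satisfies
\begin{equation}\label{crudetail}
\int_{\R^n}\frac{(|u(y)|+M)^{p-1}}{(r+|y-x_0|)^{n+sp}}\,dy\le C_M\,r^{-n-p^+}\quad\text{for a.e. }\ x\in\Omega,
\end{equation}
where $C_M\ge1$ depends only on $n,s^\pm,p^\pm,\Omega,[u]$ and $M$.

We also need the following form of Stampacchia's lemma \cite{Sta}.

\begin{lemma}\label{lemiter}
Let $a,b,\beta>0$, and let $m:[\frac12,\frac34]\to[0,\infty)$ be nondecreasing with
\[
(t-\tau)^a\,m(\tau)\le b\,m(t)^{1+\beta}\quad\text{whenever }\ \tau<t.
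\]
There is $\delta_0=\delta_0(a,\beta)>0$ such that $b\,m(\frac34)^\beta\le\delta_0$ implies $m(\frac12)=0$.
\end{lemma}

\begin{proof}
We may assume $m_0:=m(\frac34)>0$. Put $t_0:=\frac34$ and $t_{i+1}:=t_i-(2b(2^{-i}m_0)^\beta)^{1/a}$. The decrements add up to at most $(2\delta_0)^{1/a}/(1-2^{-\beta/a})$, and we choose $\delta_0$ to make this equal to $\frac14$. Then $t_i\ge\frac12$, and induction gives $m(t_i)\le2^{-i}m_0$ for all $i$.
\end{proof}

\section{\bf A growth lemma}\label{sec3}

We fix
\[
\beta:=\frac{s^-}{n}\qquad\text{and}\qquad\epsilon:=\frac{\beta\min\{1,p^--1\}}{n+p^++1}\in(0,1).
\]
For a ball $B_r$ with $p^+_{B_r}-p^-_{B_r}\le\epsilon$, we set
\[
p_1:=p^-_{B_r}\qquad\text{and}\qquad q:=p_1-1+\epsilon(n+p^+).
\]
Then
\begin{equation}\label{q1}
\epsilon(n+p^+)\le q\le p_1,\qquad (1+\epsilon)(p-1)\le p_1-1+\epsilon p^+\le q\quad\text{on }\ B_r\times B_r .
\end{equation}
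Moreover $\beta q\ge\beta(p^--1)\ge\epsilon(n+p^++1)$, and therefore
\begin{equation}\label{q2}
\beta q>\epsilon\qquad\text{and}\qquad p_1-1-\epsilon+\beta q\ge q .
\end{equation}

In the next lemma, $\mu$ represents the size of the operator on a function of height $h$ at scale $r$, and $L$ measures how much this size varies.

\begin{lemma}\label{lemgrowth}
Let $u$ be a weak solution to \eqref{mainPDE}, and let $B_r=B_r(x_0)\subset\Omega$ satisfy $p^+_{B_r}-p^-_{B_r}\le\epsilon$. Suppose that $k\in\R$, $h,\mu>0$ and $L\ge1$ are such that
\begin{equation}\label{H1}
\mu\le h^{p(x,y)-1}r^{-s(x,y)p(x,y)}\le L\mu\quad\text{for all }\ x,y\in B_r
\end{equation}
and
\begin{equation}\label{H2}
\int_{\R^n}\frac{(u(y)-u(x))_+^{p-1}}{(r+|y-x_0|)^{n+sp}}\,dy\le L\mu\quad\text{for a.e. }\ x\in B_r\cap\{u>k\}.
\end{equation}
There are $\delta=\delta(n,s^\pm,p^\pm,\Lambda)>0$ and $H=H(n,s^\pm,p^\pm,\Lambda,L)\ge1$ such that
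\[
u\le k+h\quad\text{a.e. in }\ B_{r/4}(x_0),
\]
provided that one of the following conditions holds:
\begin{enumerate}
\item[(i)] $\displaystyle L\bigg(\fint_{B_r}\frac{(u-k)_+^q}{h^q}\,dx\bigg)^{\beta}\le\delta$;
\smallskip
\item[(ii)] $u\le k+2h$ a.e.\ in $B_r$, and $|B_r\cap\{u\le k-Hh\}|\ge\frac12|B_r|$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Step 1 (Scaling and the test function).}
Let $h':=4^{-1/\epsilon}h$, and write $X=x_0+rx$ and $Y=x_0+ry$. In this proof $s$ and $p$ are evaluated at $(X,Y)$, and $B_1$ is centered at the origin. Define
\[
v(x):=\frac{u(X)-k}{h'},\qquad \tilde K(x,y):=\mu^{-1}r^n(h')^{p-1}K(X,Y).
\]
By \eqref{kernel}, \eqref{H1} and $s^-\le sp\le p^+$,
\begin{equation}\label{scaledkernel}
c^{-1}|x-y|^{-n-s^-}\le\tilde K(x,y)\le cL|x-y|^{-n-sp}\quad\text{a.e. in }\ B_1\times B_1 .
\end{equation}
If $x\in B_1$, $0<\ell\le1$ and $|x-y|\ge\ell$, then $r+|Y-x_0|\le3|X-Y|/\ell$. Hence \eqref{kernel} and \eqref{H2} give, for a.e.\ $x\in B_1\cap\{v>0\}$ and all $\ell\in(0,1]$,
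\begin{equation}\label{scaledtail}
\int_{\R^n\setminus B_\ell(x)}(v(y)-v(x))_+^{p-1}\tilde K(x,y)\,dy\le cL\,\ell^{-n-p^+}.
\end{equation}

Put $U:=\max\{v,1\}^{-\epsilon}$, so that $0<U\le1$ and $v\le U^{-1/\epsilon}$ everywhere. For $0<t\le1$ define
\[
w(x)=w_t(x):=(t-|x|-U(x))_+,\qquad A_t:=\{w_t>0\},\qquad m(t):=\int_{A_t}v^q\,dx .
\]
We will repeatedly use that $0\le w\le1$ and that
\[
v(x)>1,\qquad U(x)=v(x)^{-\epsilon},\qquad B_{U(x)}(x)\subset B_1\qquad\text{for }\ x\in A_t .
\]
The function $m$ is nondecreasing, and it is finite under either (i) or (ii).

The function $\phi(X):=w(x)$ is bounded and vanishes outside $B_r(x_0)$. Since $\tau\mapsto\max\{\tau,1\}^{-\epsilon}$ is $1$-Lipschitz,
\[
|\phi(X)-\phi(Y)|\le|u(X)-u(Y)|/h'+\min\{1,|X-Y|/r\}.
\]
Together with \eqref{powers} and the boundedness of $\Omega$, this shows that $\phi\in\Wsp$. We insert $\phi$ in \eqref{weakform}. The integral converges absolutely by Young's inequality, and its integrand is symmetric, so we may restrict it to the pairs with $w(x)>w(y)$. Separating the two signs of $v(x)-v(y)$, we obtain
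\begin{equation}\label{balance}
\int_{A_t}F^+\,dx=\int_{A_t}F^-\,dx,
\end{equation}
where
\[
F^\pm(x):=\int_{\R^n}(v(x)-v(y))_\pm^{p-1}\,(w(x)-w(y))_+\,\tilde K(x,y)\,dy .
\]

\smallskip
\textit{Step 2 (Upper bound for $F^-$).}
Let $x\in A_t$ and $\ell:=U(x)/2$. By \eqref{scaledtail} and \eqref{q1}, the points $y\notin B_\ell(x)$ contribute at most $cLv(x)^{\epsilon(n+p^+)}\le cLv(x)^q$ to $F^-(x)$.

Now let $y\in B_\ell(x)$ be a point where the integrand of $F^-(x)$ is not zero. Then $v(y)>v(x)$, so $U(y)<U(x)$, and
\[
0<w(x)-w(y)\le|x-y|-(U(x)-U(y)).
\]
Thus both $w(x)-w(y)$ and $U(x)-U(y)$ are at most $|x-y|$. In particular $U(y)\ge U(x)/2$, and the mean value theorem gives
\[
v(y)-v(x)=U(y)^{-1/\epsilon}-U(x)^{-1/\epsilon}\le c\,v(x)^{1+\epsilon}|x-y| .
\]
By \eqref{scaledkernel} and \eqref{q1}, the integrand is therefore at most
\[
cL\,v(x)^{(1+\epsilon)(p-1)}|x-y|^{-n+(1-s)p}\le cL\,v(x)^q|x-y|^{-n+1-s^+}.
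\]
As $s^+<1$, we conclude that $F^-\le cLv^q$ a.e.\ in $A_t$. Hence, by \eqref{balance},
\begin{equation}\label{energy}
\int_{A_t}F^+\,dx\le cL\,m(t).
\end{equation}

\smallskip
\textit{Step 3 (Lower bound for $F^+$).}
We claim that
\begin{equation}\label{pointwise}
w^{p^+}v^q\le c\,m(t)^\beta\,(v^q+F^+)\quad\text{a.e. in }\ A_t .
\end{equation}
We may assume $m(t)>0$. Given $x\in A_t$, define $z>0$ and $\rho>0$ by
\[
z:=w(x)U(x),\qquad |B_\rho|=2^{1+q/\epsilon}\,m(t)\,v(x)^{-q},
\]
and note that $z\le\min\{w(x),U(x)\}$.

If $\rho>z/4$, then $w(x)\le c\,m(t)^{1/n}v(x)^{\epsilon-q/n}\le c\,m(t)^{1/n}$ by \eqref{q1}. So $w(x)^{p^+}\le w(x)^{s^-}\le c\,m(t)^\beta$, and \eqref{pointwise} holds at $x$.

Suppose that $\rho\le z/4$, so that $B_\rho(x)\subset B_1$, and let
\[
E:=\{y\in B_\rho(x):U(y)<U(x)+z/2\}.
\]
For $y\in E$ we have $t-|y|-U(y)\ge w(x)-3z/4>0$ and $U(y)\le2U(x)$. This means that $y\in A_t$ and $v(y)\ge2^{-1/\epsilon}v(x)$. By Chebyshev's inequality,
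\[
|E|\le2^{q/\epsilon}\,m(t)\,v(x)^{-q}=\tfrac12|B_\rho| .
\]
For $y\in B_\rho(x)\setminus E$ we have $t-|y|-U(y)\le w(x)-z/4$ and $v(y)\le U(y)^{-1/\epsilon}\le v(x)/(1+w(x)/2)$, and consequently
\[
w(x)-w(y)\ge\tfrac14w(x)v(x)^{-\epsilon},\qquad v(x)-v(y)\ge\tfrac13w(x)v(x).
\]
We integrate over these $y$ only. Using \eqref{scaledkernel} and then the definition of $\rho$, we find
\[
F^+(x)\ge c^{-1}w(x)^{p^+}v(x)^{p_1-1-\epsilon}\rho^{-s^-}\ge c^{-1}w(x)^{p^+}v(x)^{p_1-1-\epsilon+\beta q}\,m(t)^{-\beta}.
\]
In view of \eqref{q2}, this proves \eqref{pointwise}.

\smallskip
\textit{Step 4 (Conclusion).}
If $0<\tau<t\le1$, then $w_t\ge t-\tau$ on $A_\tau$. Integrating \eqref{pointwise} and using \eqref{energy}, we get
\[
(t-\tau)^{p^+}m(\tau)\le cL\,m(t)^{1+\beta}.
\]
By Lemma~\ref{lemiter}, there is $\delta_1=\delta_1(n,s^\pm,p^\pm,\Lambda)>0$ such that $m(\frac12)=0$ if
\begin{equation}\label{small}
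L\,m(\tfrac34)^\beta\le\delta_1 .
\end{equation}
In that case $U(x)\ge\frac14$, and hence $v(x)\le4^{1/\epsilon}$, for a.e.\ $x$ with $|x|<\frac14$. This is the assertion of the lemma, so it remains to check \eqref{small}.

Under (i) we have $L\,m(\frac34)^\beta\le c\delta$, and we choose $\delta$ small.

Under (ii) we have $v\le c$ a.e.\ in $B_1$, so $m(t)\le c|A_t|\le c$. Take $t=1$. On at least half of $B_1$ we have $v\le-H$, and therefore $w_1=0$. On $A_{3/4}$ we have $v>1$ and $w_1\ge\frac14$. Thus \eqref{scaledkernel} gives $F^+\ge c^{-1}H^{p^--1}$ a.e.\ in $A_{3/4}$, and \eqref{energy} yields
\[
m(\tfrac34)\le c|A_{3/4}|\le cLH^{1-p^-}.
\]
Since $p^->1$, \eqref{small} holds when $H$ is large enough.
\end{proof}

\section{\bf Local boundedness}\label{sec4}

Here we apply case (i) of Lemma~\ref{lemgrowth} on a fixed ball, with $h$ large.

\begin{proof}[{\bf Proof of Theorem~\ref{thmbounded}}]
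Given $x_0\in\Omega$, choose $r<1/2$ with $B_r=B_r(x_0)\subset\Omega$ and $\omega_p(r)\le\epsilon$. As $u\in\Wsp$, Fubini's theorem provides a point $y\in B_r$ with $\int_{B_r}|u(x)-u(y)|^{p(x,y)}\,dx<\infty$. Since $q\le p_1$, it follows that $\int_{B_r}|u|^q\,dx<\infty$.

Let $h\ge1$, and let $C_0$ be the constant in \eqref{crudetail} for $M=0$. Then \eqref{H1} and \eqref{H2} hold with
\[
k=0,\qquad\mu=h^{p_1-1},\qquad L=C_0\,r^{-n-p^+}h^\epsilon .
\]
The left-hand side of (i) is now a fixed multiple of $h^{\epsilon-\beta q}$, which tends to $0$ as $h\to\infty$ by \eqref{q2}. Hence $u\le h$ a.e.\ in $B_{r/4}(x_0)$ for some $h$. The same argument applies to $-u$.
\end{proof}

\section{\bf H\"older continuity}\label{sec5}

We now assume \eqref{logholder} and apply case (ii) of Lemma~\ref{lemgrowth} on a sequence of balls. Let $u$ be as in Theorem~\ref{mainthm}, and let $\Omega'\Subset\Omega$ be open. By Theorem~\ref{thmbounded}, $M:=\|u\|_{L^\infty(\Omega')}$ is finite. Put $\gamma:=(n+p^+)/(p^--1)>1$, and let $R\in(0,1/2)$ be so small that
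\begin{equation}\label{Rselect}
c_{LH}\le\epsilon\ln(1/R),\qquad M\le R^{-\gamma},\qquad C_M\le R^{-s^-},
\end{equation}
with $C_M$ as in \eqref{crudetail}. Fix a ball $B_R(x_0)\subset\Omega'$. For a number $\theta\in[2^{-s^-/p^+},1)$ and $j=0,1,2,\dots$, set
\[
r_j:=4^{-j}R,\qquad B^j:=B_{r_j}(x_0),\qquad h_j:=\theta^jR^{-\gamma},\qquad\lambda_j:=\frac{h_j}{1-\theta}.
\]
Note that $\lambda_j-\lambda_{j+1}=h_j$, and that $p^+_{B^j}-p^-_{B^j}\le\epsilon$ by \eqref{logholder} and \eqref{Rselect}.

\begin{lemma}\label{lemholder}
One can choose $\theta=\theta(n,s^\pm,p^\pm,\Lambda,c_{LH})$ so that there are closed intervals $I_0\supset I_1\supset\cdots$ with $|I_j|=\lambda_j$ and $u\in I_j$ a.e.\ in $B^j$.
\end{lemma}

\begin{proof}
The constants $c$ below do not depend on $\theta$, which is chosen in Step 3.

\smallskip
\textit{Step 1 (Comparison of scales).}
Let
\[
\mu_j:=\inf_{x,y\in B^j}h_j^{p(x,y)-1}r_j^{-s(x,y)p(x,y)} .
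\]
Since $r_j\le h_j\le r_j^{-\gamma}$, we have $|\ln h_j|\le\gamma\ln(1/r_j)$. So the oscillation of $\ln(h_j^{p-1}r_j^{-sp})$ on $B^j\times B^j$ is at most $((\gamma+1)\omega_p(r_j)+p^+\omega_s(r_j))\ln(1/r_j)$, which is bounded by \eqref{logholder}. That is,
\begin{equation}\label{mu1}
\mu_j\le h_j^{p-1}r_j^{-sp}\le c\mu_j\quad\text{on }\ B^j\times B^j .
\end{equation}
The lower bound on $\theta$, the definition of $\gamma$ and \eqref{Rselect} also give
\begin{equation}\label{mu2}
\mu_{j+1}\ge\theta^{p^+}4^{s^-}\mu_j\ge2^{s^-}\mu_j,\qquad
\mu_0\ge R^{-\gamma(p^--1)-s^-}\ge C_MR^{-n-p^+}.
\end{equation}

\smallskip
\textit{Step 2 (Tail estimate).}
We construct the intervals inductively. Since $\lambda_0\ge2h_0\ge2M$, we can take $I_0:=[-\lambda_0/2,\lambda_0/2]$. Suppose that $I_i=[a_i,b_i]$ has been found for all $i\le j$. After replacing $u$ by $-u$ and each $I_i$ by $-I_i$ if necessary, we may assume that
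\begin{equation}\label{density}
|B^j\cap\{u\le b_j-\lambda_j/2\}|\ge\tfrac12|B^j| .
\end{equation}
Set $k:=b_j-2h_j$. For $i\le j$ we have $b_i-b_j\le\lambda_i-\lambda_j\le(j-i)h_i$, because $I_j\subset I_i$. Hence, for $x\in B^j\cap\{u>k\}$,
\[
u(y)-u(x)\le(j-i+2)h_i\quad\text{for a.e. }\ y\in B^i .
\]
Split $B^0$ into the sets $D_i:=B^i\setminus B^{i+1}$, $0\le i<j$, and $D_j:=B^j$. On $D_i$ we have $r_j+|y-x_0|\ge r_i/4$, and we apply \eqref{mu1} with index $i$. Outside $B^0$ we have $r_j+|y-x_0|\ge(R+|y-x_0|)/2$ and $u(y)-u(x)\le|u(y)|+M$, and we apply \eqref{crudetail} with radius $R$. Together with \eqref{mu2}, this gives, for a.e.\ $x\in B^j\cap\{u>k\}$,
\begin{equation}\label{tailj}
\begin{split}
\int_{\R^n}\frac{(u(y)-u(x))_+^{p-1}}{(r_j+|y-x_0|)^{n+sp}}\,dy
&\le c\sum_{i=0}^j(j-i+2)^{p^+}\mu_i+c\,C_MR^{-n-p^+}\\
&\le c\mu_j\sum_{l=0}^\infty(l+2)^{p^+}2^{-s^-l}\le c\mu_j .
\end{split}
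\end{equation}

\smallskip
\textit{Step 3 (Choice of $\theta$).}
By \eqref{mu1} and \eqref{tailj}, conditions \eqref{H1} and \eqref{H2} hold for $(r,h,\mu)=(r_j,h_j,\mu_j)$ with a constant $L=L(n,s^\pm,p^\pm,\Lambda,c_{LH})$ that is independent of $j$ and $\theta$. Let $H$ be the corresponding constant from Lemma~\ref{lemgrowth}, and fix
\[
\theta:=\max\Big\{2^{-s^-/p^+},\ 1-\frac1{2H+4}\Big\}.
\]
Then $b_j-\lambda_j/2\le b_j-(H+2)h_j=k-Hh_j$. Since also $u\le b_j=k+2h_j$ a.e.\ in $B^j$, \eqref{density} shows that condition (ii) is satisfied. Lemma~\ref{lemgrowth} yields $u\le b_j-h_j$ a.e.\ in $B^{j+1}$, and we take $I_{j+1}:=[a_j,b_j-h_j]$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{mainthm}}]
Define $\alpha\in(0,1)$ by $4^{-\alpha}=\theta$. Lemma~\ref{lemholder} implies that
\[
\operatorname*{ess\,osc}_{B_\rho(x_0)}u\le\lambda_0\Big(\frac{4\rho}{R}\Big)^\alpha\quad\text{whenever }\ B_R(x_0)\subset\Omega'\ \text{ and }\ 0<\rho\le R .
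\]
Neither $R$ nor $\lambda_0$ depends on $x_0$. As $\Omega'\Subset\Omega$ is arbitrary and $R$ may be taken as small as we like, the representative $x\mapsto\lim_{\rho\to0}\fint_{B_\rho(x)}u\,dy$ of $u$ belongs to $C^{0,\alpha}_{\mathrm{loc}}(\Omega)$.
\end{proof}

\end{document}
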